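\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\long\def\Restate#1#2#3{\medskip\par\noindent{\bf #1 \ref{#2}} {\it #3}\par\medskip}

\title{Higher Divergence of Right-Angled Coxeter Groups\\ is Polynomial or Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

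\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension, the homological divergence of a right-angled Coxeter group is either bounded above by a polynomial or bounded below by an exponential function. This was known for the ordinary divergence, which is the case of dimension zero. We show that the alternative is decided by finitely many cycles made of orthants, and we give an inductive criterion, computed from the defining graph, that characterizes the polynomial case. The main tool is a logarithmic bound on filling radii for chains in the Davis complex with coefficients in a suitable system of chain complexes.
\end{abstract}

\section{Introduction}

This article concerns the higher dimensional divergence functions of right-angled Coxeter groups. We prove that these functions have a gap between polynomial and exponential growth, and we describe how the defining graph determines on which side of the gap a group lies.

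Ordinary divergence records how long a path must be in order to join two points while keeping away from a ball. The $k$--dimensional divergence $\Div^k$ asks the same question of cycles: given a $k$--cycle of volume about $r^k$ outside the ball of radius $r$, how much volume is needed to fill it outside a ball of comparable radius? These invariants were introduced for Hadamard manifolds by Brady--Farb \cite{BF}, and were developed as quasi-isometry invariants of groups by Abrams--Brady--Dani--Duchin--Young \cite{ABDDY}.

The ordinary divergence $\Div^0$ of right-angled Coxeter groups is well understood. Dani--Thomas \cite{DT} realized every polynomial degree. Levcovitz \cite{Lev1} characterized quadratic divergence and found a gap between quadratic and cubic growth. By Behrstock--Hagen--Sisto \cite{BHS}, each of these groups is thick or relatively hyperbolic, so its divergence is polynomially bounded or at least exponential. Finally, Levcovitz \cite{Lev2} showed that in the thick case the degree is an integer which can be read from the defining graph. Finitely generated groups in general have no gap between polynomial and exponential divergence \cite{GS}.

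Much less is known when $k\ge1$. In a symmetric space of noncompact type and rank $k+1$, the $k$--dimensional divergence is exponential \cite{BF,Leu}. In a cocompact CAT(0) space of that rank it is at least $r^{k+2}$ \cite{Wen}. Super-Euclidean divergence of quasiflats is studied in \cite{HKS}, and a combinatorial framework is given in \cite{BD}. The closest result to ours is the bound $\Div^k\preceq r^{2k+2}$ for right-angled Artin groups that are $k$--connected at infinity \cite{ABDDY}. These groups are commensurable to right-angled Coxeter groups \cite{DJ}, but they form a special subclass. The argument of \cite{BHS} does not extend to $k\ge1$, as relative hyperbolicity no longer accounts for exponential divergence. For instance, a product of two hyperbolic planes is thick and has exponential $\Div^1$.

We establish the gap for all right-angled Coxeter groups and in all dimensions. The parameters $\rho$ and $\alpha$ below control the radius of the avoided ball and the volume of the cycles (see Section \ref{sec:background}).

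\Restate{Theorem}{thm:main}{Let $W$ be a right-angled Coxeter group with $d\ge1$ generators, let $k\ge1$, and use coefficients in $\Z$ or in $\Z/p\Z$. Exactly one of the following holds.
\begin{enumerate}
\item There is an $m$ such that $\dv^k_{\rho,\alpha}(r)=O(r^m)$ for all $\alpha>0$ and $\rho\le 1/(4d)$.
\item There is an $\alpha$ such that for every $\rho\in(0,1]$ there is an $\epsilon>0$ with $\dv^k_{\rho,\alpha}(r)\ge e^{\epsilon r}$ for all large $r$.
\end{enumerate}
Furthermore, the first alternative holds if and only if every test cycle dies.}

A \emph{test cycle} is a locally finite $(k+1)$--cycle made of products of cubes and orthants, where the edges of the orthants are rays of the form $ss'ss'\ldots$. The test cycles are generated by a finite list which can be written down from the defining graph. Such a cycle \emph{dies} if one of an explicit sequence of finite linear systems has a solution (Definition \ref{def:dies}). This criterion plays the role that finiteness of the hypergraph index plays in \cite{Lev2}.

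We allow divergence to take the value $\infty$. A condition on the flag complex $L$ of the defining graph rules this out. For a clique $\sigma$, let $L-\sigma$ be the full subcomplex on the vertices outside $\sigma$.

\Restate{Corollary}{cor:finite}{Suppose $\widetilde H_k(L-\sigma)=0$ for every clique $\sigma$, including the empty one. Then either $\Div^k(W)\preceq r^m$ for some $m$, or $\Div^k(W)\asymp e^r$.}

This hypothesis holds when $W$ is $k$--acyclic at infinity \cite{DM}, which is the setting of \cite{ABDDY}. Both cases occur for every $k$ (Remark \ref{rmk:example}).

Our strategy is to build the effect of flats into the coefficients. We enlarge the chain complex of the Davis complex by repeatedly coning off cycles carried by virtually abelian special subgroups. Each cone can later be removed at polynomial cost. In the limit we obtain a \emph{reduced} system of coefficients $Y$, for which fillings behave as they do in a hyperbolic space.

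\Restate{Theorem}{thm:radius}{There is a constant $\Lambda$, depending only on the defining graph, with the following property. Let $Y$ be reduced and let $Z$ be a convex subcomplex of the Davis complex with $V\ge2$ vertices, $V<\infty$. For each $D\in U_{k+2}(Z;Y)$ there is a chain $D'$ with $\partial D'=\partial D$ which is supported in the $\Lambda\log V$--neighborhood of the support of $\partial D$.}

With ordinary coefficients this is a filling estimate above the rank, in the spirit of the linear isoperimetric inequality of Peteranderl \cite{Pet}. The enlarged coefficients make it available below the rank. It implies that a test cycle with subexponential fillings can be filled within its own convex hull. The periodicity of the hull then yields polynomial fillings at every scale. Lastly, we show that an arbitrary cycle is a sum of polynomially many translates of test cycles, up to an error of polynomial size.

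Two questions remain open. We do not prove that in the polynomial case the degree is an integer, as it is for $k=0$. We also do not bound the number of steps in the criterion, so it gives a finite certificate of polynomial divergence but not a decision procedure.

Section \ref{sec:background} contains background. In Section \ref{sec:coefficients} we construct the coefficient systems, and in Section \ref{sec:radius} we prove the filling radius bound. Test cycles are studied in Section \ref{sec:test}. The main theorem is proved in Section \ref{sec:main}.

\section{Background}\label{sec:background}

\textbf{Throughout, $\Gamma$ is a finite simplicial graph with vertex set $S$, $d=|S|\ge1$, $W$ is the associated right-angled Coxeter group, and $X$ is its Davis complex. We fix $k\ge1$ and set $n=k+1$. The coefficient ring $R$ is $\Z$ or $\Z/p\Z$, where $p\ge2$ is an integer.}

\subsection{Divergence}

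The vertices of $X$ are the elements of $W$, and $|w|$ denotes word length. The \emph{mass} $\|c\|$ of a cellular chain is the sum of the absolute values of its coefficients, where nonzero elements of $\Z/p\Z$ have absolute value $1$. Chains are finite unless we say otherwise. The \emph{support} of a chain is the union of its closed cubes. A chain is \emph{$r$--avoidant} if every vertex $w$ of its support has $|w|\ge r$.

For a cycle $z$, let $\Fill_r(z)$ be the least mass of an $r$--avoidant chain with boundary $z$, or $\infty$ if there is none. For $0<\rho\le1$ and $\alpha>0$, set
\[
\dv^k_{\rho,\alpha}(r)=\sup\{\Fill_{\rho r}(z) : z \text{ an $r$--avoidant $k$--cycle with } \|z\|\le\alpha r^k\}.
\]
This family of functions is $\Div^k(W)$. For $R=\Z$ it is the cellular version of the definition in \cite{ABDDY}. That paper uses Lipschitz chains, and the two versions are equivalent by the Federer--Fleming deformation theorem. Up to the usual equivalence $\asymp$ of functions, $\Div^k\preceq h$ means that for some $\rho$ the bound $\dv^k_{\rho,\alpha}\preceq h$ holds for all $\alpha$. Likewise $\Div^k\succeq h$ means that for some $\alpha$ the bound $\dv^k_{\rho,\alpha}\succeq h$ holds for all $\rho$.

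\subsection{CAT(0) Cube Complexes}

We use the combinatorial metric and the following standard facts; see \cite{CS,Bow}. Convex subcomplexes are intersections of half-spaces, and finitely many pairwise intersecting convex subcomplexes have a common vertex (the Helly property). Edges at a vertex which are dual to pairwise crossing hyperplanes span a cube. Every hyperplane crossed by a shortest path between two convex subcomplexes separates them.

A hyperplane \emph{bounds} a convex subcomplex $\Omega$ if it does not cross $\Omega$ but is dual to an edge with an endpoint in $\Omega$. The endpoints in $\Omega$ of such edges span a convex subcomplex.

The \emph{retraction} onto a convex subcomplex is the nearest point projection. A \emph{restriction quotient} is obtained by collapsing the edges dual to a chosen set of hyperplanes. It is a CAT(0) cube complex in which the remaining hyperplanes have the same crossing relations as before, and preimages of its cubes are convex. Retractions and restriction quotients induce chain maps that do not increase mass.

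\begin{lemma}\label{lem:cone}
Let $z$ be a reduced cycle in a CAT(0) cube complex $Z$, supported within distance $\ell$ of a vertex $o$. Then $z$ bounds a chain in $Z$ of mass at most $\ell\|z\|$.
\end{lemma}
\begin{proof}
The convex hull of $o$ and $z$ is finite. Choose a hyperplane of the hull which separates no other from $o$. Its far side lies in its carrier, so we can push that side across the hyperplane. This retraction is chain homotopic to the identity, and the homotopy sends each cube that moves to its product with an edge. Repeat until only $o$ is left. Each cube of $z$ moves at most $\ell$ times.
\end{proof}

\subsection{Coxeter Groups}

We refer to \cite{Dav} for details. Each hyperplane of $X$ has a \emph{type} $s\in S$, and crossing hyperplanes have adjacent types. Each cube $q$ therefore has a type $\tau(q)$ which is a clique of $\Gamma$. Cliques may be empty. There is one edge of each type at each vertex, and two such edges span a square exactly when their types are adjacent. We coorient hyperplanes away from $1$, and \emph{beyond} a hyperplane means on its positive side.

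The hyperplanes of type $s$ are disjoint, so they are the edges of a dual tree, rooted at the image of $1$. The \emph{depth} of such a hyperplane is one more than the number of hyperplanes of type $s$ separating it from $1$. Let $X_t$ be the convex subcomplex spanned by the vertices that are beyond no hyperplane of depth greater than $t$. It contains all vertices of length at most $t$, and its vertices have length at most $dt$. The retraction onto $X_t$ sends vertices outside $X_t$ to vertices of length at least $t$.

Write $u\le w$ if $u$ lies on a geodesic from $1$ to $w$. Let $\In(w)$ be the clique of those $s$ with $|ws|<|w|$. A vertex $w$ is determined by the hyperplanes dual to the edges $(w,ws)$ with $s\in\In(w)$. Hence
\begin{equation}\label{eq:count}
\text{a convex subcomplex containing $1$, with $h$ hyperplanes, has at most $(h+1)^d$ vertices.}
\end{equation}

For a clique $\tau$, put $a_\tau=\prod_{s\in\tau}(s-1)\in R[W]$. If $q$ is a cube whose vertex nearest to $1$ is $w'$, put $[q]=w'a_{\tau(q)}$. This is the alternating sum of the vertices of $q$. For $u\in W$, let $b_u=[q_u]$, where $q_u$ is the cube of type $\In(u)$ containing $u$. The $b_u$ form a basis of $R[W]$, since $b_u-u$ involves only shorter elements. This basis is due to Solomon \cite{Sol} for finite Coxeter groups and to Davis--Dymara--Januszkiewicz--Okun \cite{DDJO} in general.

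\begin{lemma}\label{lem:basis}
If $w$ is the vertex of $q$ farthest from $1$, then $[q]$ is a sum of distinct elements $b_u$ with $u\le w$ and $\In(u)\supseteq\tau(q)$.
\end{lemma}
\begin{proof}
For $v\le w$, the edges at $v$ that point toward $w$ span a cube. The coefficient of $v$ in $\sum_{u\le w}b_u$ is an alternating count of the vertices of this cube, so it vanishes unless $v=w$. Thus $w=\sum_{u\le w}b_u$. Taking the alternating sum of this identity over the vertices of $q$ leaves the terms $b_u$ for which $u\le w$ is beyond all hyperplanes of $q$. No hyperplane separates one of these hyperplanes from $w$, so none separates it from $u$. Hence $\In(u)\supseteq\tau(q)$.
\end{proof}

\section{Chains with Coefficients}\label{sec:coefficients}

\begin{definition}[Typed complex]
A \emph{typed complex} is a $\Z$--graded chain complex $Y$ of free $R$--modules, together with a homogeneous basis and a clique $\tau(e)$ for each basis element $e$. We require that in $\partial e=\sum[e:e']\,e'$ only elements with $\tau(e')\subseteq\tau(e)$ occur. For $A\subseteq S$, we let $Y_A$ be the subcomplex spanned by the basis elements with $\tau(e)\subseteq A$.
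\end{definition}

A \emph{$\Gamma$--complex} is a CAT(0) cube complex whose hyperplanes are cooriented and have types in $S$, such that crossing hyperplanes have adjacent types. Examples are $X$, its convex subcomplexes, and their restriction quotients. For a cube $q$ and $s\in\tau(q)$, let $\delta_sq=q^+-q^-$ be the difference of the two faces on the positive and negative sides of the hyperplane of type $s$. These operators commute, and we write $\delta_\sigma=\prod_{s\in\sigma}\delta_s$.

\begin{definition}
For a $\Gamma$--complex $Z$ and a typed complex $Y$, let $U(Z;Y)$ be the free module on the symbols $q\otimes e$, where $q$ is a cube and $e$ is a basis element with $\tau(e)=\tau(q)$. The degree of $q\otimes e$ is that of $e$, and
\[
\partial(q\otimes e)=\sum_{e'}[e:e']\;\delta_{\tau(e)\setminus\tau(e')}\,q\otimes e'.
\]
Mass is taken in this basis. Support and avoidance refer to the cubes $q$ that occur.
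\end{definition}

Let $Y^0$ be the augmented simplicial chain complex of the flag complex $L$, where a clique $\sigma$ has type $\sigma$ and degree $|\sigma|$. Then $U(Z;Y^0)$ is the cellular chain complex of $Z$.

A linear map on cubes that preserves types and commutes with every $\delta_s$ induces a chain map for every $Y$. This applies to retractions and restriction quotients, with collapsed cubes sent to zero. Distinct cubes of $X$ of the same type are disjoint, so $q\otimes e\mapsto[q]\otimes e$ embeds $U(X;Y)$ in $R[W]\otimes Y$ as a $W$--invariant subcomplex, with differential $1\otimes\partial$.

Let $C(t;Y)$ be the quotient of $U(X;Y)$ by the terms whose cubes are disjoint from $X_t$, and let $C(t)=C(t;Y^0)$. Locally finite chains also have images in these quotients.

\begin{definition}[Reduced]
A set $A\subseteq S$ is \emph{flat} if each of its vertices is non-adjacent to at most one other vertex of $A$. A typed complex $Y$ is \emph{reduced} if $H_{n+1}(Y_A)=0$ for every flat set $A$.
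\end{definition}

A flat set is the join of a clique $T$ and a set $P$ consisting of $m\ge0$ non-adjacent pairs, and it generates $(\Z/2\Z)^{|T|}\times D_\infty^m$. The cliques in $P$ are the simplices of an $(m-1)$--sphere. The \emph{block} $B_A$ is the augmented chain complex of this sphere, where the generator $\beta_\sigma$ for a clique $\sigma\subseteq P$ has type $T\cup\sigma$ and degree $n+2-m+|\sigma|$. Its fundamental cycle $\beta$ has degree $n+2$.

\begin{lemma}\label{lem:attach}
Let $Y$ be a typed complex with finite basis, let $A$ be flat, and let $y$ be an $(n+1)$--cycle of $Y_A$. The basis of $Y$ extends to that of a typed complex $Y'$ such that $Y'/Y=B_A$ and $y$ is a boundary in $Y'_A$.
\end{lemma}
\begin{proof}
Let $M$ be the subcomplex of $\operatorname{Hom}(B_A,Y)$ consisting of the maps $g$ with $g(\beta_\sigma)\in Y_{T\cup\sigma}$ for all $\sigma$. Evaluation at $\beta$ is a surjective chain map $M\to Y_A$, up to a shift of degree. Filter $Y_A$ by adding basis elements one at a time, in order of degree. The graded piece of $M$ belonging to a basis element $e$ consists of the cochains of the sphere that are supported on simplices containing $\tau(e)\cap P$. Its cohomology is a copy of $R$ in the top degree, detected by evaluation at $\beta$. So evaluation is a surjective quasi-isomorphism, and $y$ lifts to a cycle $g\in M$. That is, $g$ has degree $-1$, $\partial g+g\partial=0$ and $g(\beta)=y$.

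Let $Y'=Y\oplus B_A$, with $g$ added to the differential of $B_A$. Then $\partial\beta=y$ in $Y'_A$.
\end{proof}

Starting from $Y^0$, define $Y^{i+1}$ by choosing finitely many generators for the $(n+1)$--cycles of $Y^i_A$, for each flat $A$, and applying Lemma \ref{lem:attach} to each generator in turn. Every $Y^i$ has a finite basis, and the union $Y^\infty$ is reduced. We fix this sequence. The next lemma says that blocks can be removed at polynomial cost.

\begin{lemma}\label{lem:lift}
For each $i$ there are constants $C$ and $\mu$ with the following property. If $t\ge1$ and $c\in C_n(t)$ is the boundary of $D\in C(t;Y^i)$, then $c$ is the boundary of a chain in $C(t)$ of mass at most $Ct^\mu\|D\|$.
\end{lemma}
\begin{proof}
We first show that an $(n+1)$--cycle of $C(t;B_A)$ has a filling whose mass is larger by a factor of at most $O(t^d)$. This complex is a direct sum over the cosets of $\langle A\rangle$. Each coset spans the product of a cube and $m$ lines. If the coset meets $X_t$, it does so in the product of a face and $m$ intervals of length at most $2dt$. The corresponding summand is a tensor product $I_1\otimes\cdots\otimes I_m$, shifted so that its top degree is $n+2$. Here $I_j$ is spanned by the vertices of the $j$th interval and the edges of the line that meet this interval.

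Sending a vertex to the edge path that leads to it from one side of the interval defines a homotopy $h_j$ from the identity of $I_j$ to a chain map $\pi_j$ which vanishes on vertices. Both $h_j$ and $\pi_j$ have norm $O(t)$. Thus the identity of the tensor product is homotopic to $\pi_1\otimes\cdots\otimes\pi_m$ by a homotopy of norm $O(t^m)$. The latter map vanishes below the top degree, which proves the claim.

Now suppose $Y'/Y=B_A$ and $\partial D\in C(t;Y)$, with $D\in C_{n+1}(t;Y')$. The image of $D$ in $C(t;B_A)$ is a cycle. Fill it as above, regard the filling as a chain $D_1\in C(t;Y')$, and replace $D$ by $D-\partial D_1\in C(t;Y)$. Doing this for each of the finitely many blocks of $Y^i$, from last to first, proves the lemma.
\end{proof}

\section{Filling Radius Bounds}\label{sec:radius}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:radius}
There is a constant $\Lambda$, depending only on $\Gamma$, with the following property. Let $Y$ be reduced and let $Z\subseteq X$ be a finite convex subcomplex with $V\ge2$ vertices. For each $D\in U_{n+1}(Z;Y)$ there is a $D'\in U_{n+1}(Z;Y)$ with $\partial D'=\partial D$ which is supported in the $\Lambda\log V$--neighborhood of the support of $\partial D$.
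\end{theorem}

We will divide $Z$ into bounded regions, arranged in $O(\log V)$ levels, such that a chain can be cleared from one region at a time.

\begin{definition}[Region]
A \emph{region} in a $\Gamma$--complex is a pair $(\Omega,\Sigma)$, where $\Omega$ is a finite convex subcomplex and $\Sigma$ is a set of hyperplanes bounding $\Omega$. A \emph{cell} of the region is a cube that meets $\Omega$ and each of whose hyperplanes crosses $\Omega$ or belongs to $\Sigma$. Let $U(\Omega,\Sigma)$ be the complex spanned by the $q\otimes e$ with $q$ a cell, where the differential discards faces that miss $\Omega$. The region is \emph{octahedral} if each hyperplane of $\Sigma$ crosses all the others, with at most one exception.
\end{definition}

A region can be \emph{split} as follows. Choose some hyperplanes crossing $\Omega$, and give each a transverse arrow, unrelated to its coorientation. They cut $\Omega$ into convex components. For a component $\Omega'$, let $\Sigma'$ consist of the hyperplanes of $\Sigma$ that bound $\Omega'$, together with the chosen hyperplanes that bound $\Omega'$ and point away from it.

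Each cell $q$ of $(\Omega,\Sigma)$ is a cell of exactly one region $(\Omega',\Sigma')$. Namely, $\Omega'$ contains the face of $q\cap\Omega$ lying at the tails of the arrows of $q$. A face of $q$ that meets $\Omega$ but not $\Omega'$ is a cell of a region reached from $\Omega'$ by following arrows. A sequence of components obtained by following arrows crosses no hyperplane twice. We may therefore define the \emph{level} of $\Omega'$ as the greatest length of such a sequence ending at $\Omega'$, counted in steps. The levels filter $U(\Omega,\Sigma)$, and the graded pieces are direct sums of the complexes $U(\Omega',\Sigma')$.

\begin{lemma}\label{lem:acyclic}
If $Y$ is reduced and $(\Omega,\Sigma)$ is an octahedral region in $X$, then $H_{n+1}(U(\Omega,\Sigma))=0$.
\end{lemma}
\begin{proof}
Call an octahedral region \emph{proper} if any two disjoint hyperplanes of $\Sigma$ have distinct, non-adjacent types. We first reduce to proper regions.

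Suppose $\cG,\cG'\in\Sigma$ are disjoint and have equal or adjacent types. Let $P$ and $P'$ be the intersections of $\Omega$ with their carriers. These are disjoint convex subcomplexes. Let $\cH$ be the first hyperplane crossed by a shortest path from $P$ to $P'$. It separates $P$ from $P'$. By the Helly property it crosses neither $\cG$ nor $\cG'$, and so it separates them. It follows that every other hyperplane of $\Sigma$ crosses $\cH$. Since $\cG$ and $\cH$ are disjoint and dual to edges at a common vertex, their types are distinct and non-adjacent.

Split along $\cH$, with the arrow pointing away from $P$. The two resulting sets of hyperplanes are contained in $(\Sigma\setminus\{\cG'\})\cup\{\cH\}$ and in $\Sigma\setminus\{\cG\}$. Both regions are octahedral and have fewer pairs that violate properness. By the long exact sequence and induction, it is enough to treat proper regions.

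We prove the lemma for proper regions in arbitrary $\Gamma$--complexes, by induction on the number of hyperplanes crossing $\Omega$. If $\Omega$ is a vertex, then the types of the hyperplanes of $\Sigma$ are distinct and form a flat set $A$. The cells correspond to the cliques in $A$. After changing signs of basis elements we have $U(\Omega,\Sigma)\cong Y_A$, and $H_{n+1}(Y_A)=0$.

Otherwise, let $\cK$ be a hyperplane crossing $\Omega$, of type $s$. Collapsing $\cK$ gives a proper region $(\Omega/\cK,\Sigma)$ in the restriction quotient, and a surjection $U(\Omega,\Sigma)\to U(\Omega/\cK,\Sigma)$. Its kernel has a basis consisting of the elements
\[
q\otimes e\quad(\tau(e)=\tau(q)),\qquad \delta_sq\otimes e\quad(\tau(e)=\tau(q)\setminus\{s\}),
\]
where $q$ ranges over the cells crossed by $\cK$.

Let $\Omega_\cK$ be the intersection of $\Omega$ with the positive side of the carrier of $\cK$. Let $\Sigma_\cK$ consist of $\cK$ and those hyperplanes of $\Sigma$ that cross $\cK$ and bound $\Omega_\cK$. The cells of $(\Omega_\cK,\Sigma_\cK)$ are exactly the cubes $q$ above and their positive faces $q^+$. Thus discarding the cubes that miss $\Omega_\cK$ is an isomorphism from the kernel to $U(\Omega_\cK,\Sigma_\cK)$. This region is proper. Both $\Omega/\cK$ and $\Omega_\cK$ are crossed by fewer hyperplanes than $\Omega$, so the long exact sequence completes the induction.
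\end{proof}

The first step of the next proof is the heavy path decomposition of Sleator--Tarjan \cite{ST}, applied to each dual tree.

\begin{lemma}\label{lem:partition}
There is a constant $\lambda$, depending only on $\Gamma$, such that every finite convex $Z\subseteq X$ with $V\ge2$ vertices has a family of octahedral regions, with integer levels in $[0,\lambda\log V]$, satisfying the following.
\begin{enumerate}
\item The cells of the regions partition the cubes of $Z$.
\item A face of a cell is a cell of the same region or of a region of higher level.
\item The union of the cells of each region has diameter at most $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We split $(Z,\emptyset)$ in $d+1$ rounds. Fix a vertex $o\in Z$, and for each $s$ root the tree dual to the type $s$ hyperplanes of $Z$ at the image of $o$. The \emph{weight} of a hyperplane is the number of vertices of $Z$ which it separates from $o$. Call a hyperplane \emph{light} if its weight is at most half that of its parent edge in the tree, or at most $V/2$ if it has no parent edge.

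In the first round, split along all light hyperplanes, with arrows toward $o$. Each vertex is separated from $o$ by at most $d\log_2V$ light hyperplanes, which bounds the levels. For each resulting region $(\Omega,\Sigma)$, the hyperplanes of $\Sigma$ bound $\Omega$ and separate it from $o$. They cannot be nested, so they cross pairwise. Moreover, at each vertex of a dual tree at most one edge leading away from the root is not light. Hence the hyperplanes of a given type that cross $\Omega$ form a path in the dual tree.

There is one further round for each $s\in S$. Let $(\Omega,\Sigma)$ be an octahedral region from the previous round, and let $\cG_1,\dots,\cG_m$ be the hyperplanes of type $s$ crossing $\Omega$, in order. They cut $\Omega$ into slabs $\Omega_0,\dots,\Omega_m$, with $\Omega_j$ between $\cG_j$ and $\cG_{j+1}$. For each $\cF\in\Sigma$, the indices $j$ such that $\cF$ bounds $\Omega_j$ form an interval, by convexity. Call $j$ \emph{good} if it is even, $0<j<m$, and it is not an endpoint of any of these intervals. Split along $\cG_j$ and $\cG_{j+1}$ for all good $j$, with arrows pointing away from $\Omega_j$.

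If $j$ is good and $\cF\in\Sigma$ bounds $\Omega_j$, then $\cF$ also bounds $\Omega_{j-1}$ and $\Omega_{j+1}$, so it crosses both $\cG_j$ and $\cG_{j+1}$. The region on $\Omega_j$ is therefore octahedral. The other components acquire no new hyperplanes in their sets $\Sigma'$, so they are octahedral too. Only the levels $0$ and $1$ occur in this round. Each component consists of at most $4|\Sigma|+5$ slabs, and $|\Sigma|\le3d$ at all times.

After the last round, each component is crossed by a bounded number of hyperplanes, which gives (3). Order the regions lexicographically by their levels in the successive rounds. This uses at most $2^d(1+d\log_2V)$ values, and (1) and (2) follow from the description of splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Use the regions of Lemma \ref{lem:partition}, and let $N_h$ be the $h\lambda$--neighborhood of the support of $\partial D$. We construct chains $D_h$ with $\partial D_h=\partial D$, such that every cube of $D_h$ of level less than $h$ lies in $N_h$. Start with $D_0=D$.

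Let $(\Omega,\Sigma)$ have level $h$. If one of its cells meets $N_h$, then all of its cells lie in $N_{h+1}$, and we do nothing. Otherwise none of its cells occurs in $\partial D_h$, and none is a face of a cube of $D_h$ of lower level. By (2), the component of $D_h$ in $U(\Omega,\Sigma)$ is then a cycle. By Lemma \ref{lem:acyclic} it is the boundary of some $D_\Omega\in U(\Omega,\Sigma)$. Regard $D_\Omega$ as a chain of $U(Z;Y)$ and subtract $\partial D_\Omega$ from $D_h$. This removes the component in question, and otherwise changes only components of higher level.

Doing this for all regions of level $h$ defines $D_{h+1}$. After the last level we obtain $D'$.
\end{proof}

\section{Divergence of Test Cycles}\label{sec:test}

A \emph{direction} is an ordered pair $(s,s')$ of distinct non-adjacent vertices of $\Gamma$. Its \emph{letters} are $s$ and $s'$, and the only letter of an element $s\in S$ is $s$. Let $L^+$ be the flag complex whose vertices are the elements of $S$ and the directions, where two vertices are joined if every letter of one is adjacent to every letter of the other. Let $E$ be the augmented chain complex of $L^+$. We make $E$ a typed complex by giving a simplex $e$ with $j$ vertices the degree $j$ and the type $e\cap S$.

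A direction $(s,s')$ determines a ray reading $ss'ss'\ldots$ from each vertex of $X$. For a basis element $q\otimes e$ of $U(X;E)$, the cube $q$ and the rays given by the directions in $e$ span a product of $q$ with an orthant. Let $\Theta(q\otimes e)$ be the fundamental chain of this product. To orient it, order the factors as the vertices of $e$ are ordered, orient the edges of $q$ by the coorientation, and orient each ray toward its initial point. Then $\Theta$ is a $W$--equivariant chain map from $U(X;E)$ to the locally finite chains of $X$.

\begin{definition}[Test cycle]
A \emph{test cycle} is a locally finite cycle $\xi=\Theta(a_\tau\otimes y)$, where $\tau$ is a clique and $y$ is an $n$--cycle of $E_\tau$. We let $\xi_N$ be the finite chain obtained by truncating all the rays at length $N$.
\end{definition}

Since $E$ is finite, the test cycles are linear combinations of finitely many of them. The $k$--cycle $\partial\xi_N$ has mass $O(N^k)$. Both $\partial\xi_N$ and $\xi-\xi_N$ are $(N-d)$--avoidant.

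Call a ray \emph{standard} if it is determined by a direction and starts at a vertex of one of the cubes containing $1$. Let $X_*$ be the convex hull of these cubes and the finitely many standard rays. It contains the support of every test cycle.

\begin{lemma}\label{lem:tails}
There are a finite convex subcomplex $Z_0\subseteq X_*$ containing $1$, and finitely many sequences of hyperplanes $\cH^\omega_1,\cH^\omega_2,\dots$, called tails, with the following properties.
\begin{enumerate}
\item The complex $X_*$ embeds in $Z_0\times\prod_\omega[0,\infty)$ as a union of products $q\times\prod_{\omega\in\Delta}[0,\infty)$, where $q$ is a cube of $Z_0$ and $\Delta$ is a set of tails. The $j$th edge of the factor $\omega$ is dual to $\cH^\omega_j$, and the types of these edges alternate.
\item Each standard ray ends by crossing the hyperplanes of one tail in order, and crosses no hyperplane of any other tail.
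\end{enumerate}
\end{lemma}
\begin{proof}
The hyperplanes crossed by a standard ray are nested. Those crossed between two of them are exactly the hyperplanes separating the two. So two standard rays with infinitely many common hyperplanes eventually cross the same sequence of hyperplanes. This defines an equivalence relation on standard rays. For each class $\omega$, choose a terminal part $\cH^\omega_{-1},\cH^\omega_0,\cH^\omega_1,\dots$ of the common sequence, so far out that it crosses no other standard ray and no cube containing $1$.

Every hyperplane $\cG$ of $X_*$ is dual to an edge of a standard ray or of a cube containing $1$. If $\cG$ is not one of the $\cH^\omega_j$ with $j\ge-1$, then this edge is not beyond $\cH^\omega_{-1}$. Suppose such a $\cG$ crosses $\cH^\omega_j$ for some $j\ge1$. Then it crosses $\cH^\omega_{-1}$ and $\cH^\omega_0$, so it is preserved by the reflections in these two hyperplanes. Every $\cH^\omega_j$ is an image of one of the two under the group these reflections generate. Hence $\cG$ crosses the whole tail. In summary, a hyperplane of $X_*$ outside the tail $\omega$ either crosses all of the tail or lies on the negative side of $\cH^\omega_1$.

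Let $Z_0$ be the part of $X_*$ that is beyond no $\cH^\omega_1$. It is crossed by finitely many hyperplanes, so it is finite. A vertex of $X_*$ is determined by its retraction to $Z_0$ and by the number of hyperplanes of each tail that it is beyond. By the previous paragraph, if one of these numbers is positive then replacing it by any other nonnegative integer gives a consistent choice of half-spaces, and hence a vertex of $X_*$. This proves (1), and (2) holds by construction.
\end{proof}

\begin{definition}\label{def:dies}
A test cycle $\xi$ \emph{dies} if, for some $i$, there is a chain $D\in U_{n+1}(X_*;Y^i)$ such that every cube of $\xi-\partial D$ lies beyond $\cH^\omega_2$ for some tail $\omega$.
\end{definition}

Only finitely many cubes of $X_*$ lie beyond no $\cH^\omega_2$. For fixed $i$, the condition is thus the solvability of a finite linear system over $R$. It suffices to check it on a finite generating set of test cycles.

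\begin{theorem}\label{thm:test}
Let $\xi$ be a test cycle.
\begin{enumerate}
\item If $\xi$ dies, then there is an $m$ such that, for all $t\ge1$, the image of $\xi$ in $C(t)$ bounds a chain of mass $O(t^m)$.
\item If $\xi$ does not die, then for each $\rho\in(0,1]$ there is an $\epsilon>0$ such that $\Fill_{\rho N}(\partial\xi_N)\ge e^{\epsilon N}$ for all large $N$.
\end{enumerate}
\end{theorem}

The next lemma is where the filling radius bound is used.

\begin{lemma}\label{lem:compress}
Let $Y\supseteq Y^0$ be reduced, let $\xi$ be a test cycle, and let $Z'$ be a convex subcomplex containing its support. Suppose there is a $\rho\in(0,1]$ such that, for every $\epsilon>0$, we have $\Fill_{\rho N}(\partial\xi_N)<e^{\epsilon N}$ for infinitely many $N$. Then for every $M$ there is a $D\in U_{n+1}(Z';Y)$ such that $\xi-\partial D$ is $M$--avoidant.
\end{lemma}
\begin{proof}
Let $f$ be a $\rho N$--avoidant chain with $\partial f=\partial\xi_N$ and $\|f\|<e^{\epsilon N}$. The chain $\xi_N$ lies in $X_{N+d}$. After applying the retraction onto this subcomplex, we may assume that $f$ does too.

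Let $Z$ be the convex hull of $1$ and the supports of $\xi_N$ and $f$. It is the hull of $O(N^n+e^{\epsilon N})$ vertices of length $O(N)$. By \eqref{eq:count}, its number of vertices $V$ satisfies $\log V\le d\epsilon N+O(\log N)$. Choose $\epsilon$ small and $N$ large, so that $\Lambda\log V\le\rho N/10$.

The cycle $\xi_N-f$ bounds in $Z$. By Theorem \ref{thm:radius}, it is the boundary of a chain $D'\in U(Z;Y)$ supported within $\rho N/10$ of the supports of $\xi_N$ and $f$. Write $D'=D_1+D_2$, where $D_1$ consists of the terms whose cubes come within $\rho N/10$ of the support of $\xi_N$. Then $D_2$ is $0.9\rho N$--avoidant, and hence so is
\[
\xi_N-\partial D_1=f+\partial D_2 .
\]
The left side is supported within $\rho N/10+d$ of $Z'$. The retraction $\pi$ onto $Z'$ moves its vertices by at most this amount, and fixes $\xi_N$. So $\xi_N-\partial\pi D_1$ is $(0.8\rho N-d)$--avoidant. As $\xi-\xi_N$ is $(N-d)$--avoidant, we may take $D=\pi D_1$ for $N$ large.
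\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Suppose the conclusion of (2) fails. Apply Lemma \ref{lem:compress} with $Y=Y^\infty$ and $Z'=X_*$. For $M$ large, every $M$--avoidant cube of $X_*$ lies beyond some $\cH_2^\omega$. The resulting chain $D$ is finite, so it lies in $U(X_*;Y^i)$ for some $i$. Thus $\xi$ dies, which proves (2).

For (1), we stretch the tails. Let $v_0,v_1,\dots$ be the vertices of $[0,\infty)$, and let $g_j$ be the edge from $v_{j-1}$ to $v_j$. Given $N$, define a chain map $\psi$ of $[0,\infty)$ by $\psi(v_0)=v_0$ and
\[
\psi(g_1)=g_1+g_3+\dots+g_{2N+1},\qquad \psi(g_2)=g_2+g_4+\dots+g_{2N+2},\qquad \psi(g_j)=g_{j+2N}\quad(j\ge3).
\]
The values on the other vertices are forced by $\psi\partial=\partial\psi$. In particular $\psi(v_j)=v_{j+2N}$ for $j\ge2$. The map $\psi$ preserves the parity of edges, fixes $\sum_jg_j$, and has norm at most $2N+3$.

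Let $\Psi$ act as the identity on the factor $Z_0$ of Lemma \ref{lem:tails} and as $\psi$ on each half-line. It preserves the types of cubes and commutes with each $\delta_s$. So it is a chain map of $U(X_*;Y^i)$, of norm at most $(2N+3)^d$, and it extends to locally finite chains. By Lemma \ref{lem:tails}(2), each product of a cube and an orthant in $\xi$ is a sum of products of cubes of $Z_0$ with entire half-lines. Hence $\Psi\xi=\xi$.

Let $D$ be as in Definition \ref{def:dies}. Every cube of $\xi-\partial\Psi D=\Psi(\xi-\partial D)$ lies beyond some $\cH^\omega_{2N+2}$, so this chain is $(2N+2)$--avoidant. Taking $N=dt$, we get $\xi=\partial\Psi D$ in $C(t;Y^i)$, with $\|\Psi D\|=O(t^d)$. Lemma \ref{lem:lift} now gives (1).
\end{proof}

\section{Higher Divergence in Right-Angled Coxeter Groups}\label{sec:main}

We can now state the main theorem. Its proof follows the next lemma.

\begin{theorem}\label{thm:main}
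If every test cycle dies, then there is an $m$ such that $\dv^k_{\rho,\alpha}(r)=O(r^m)$ for all $\alpha>0$ and $\rho\le1/(4d)$. Otherwise, there is an $\alpha$ such that for every $\rho\in(0,1]$ there is an $\epsilon>0$ with $\dv^k_{\rho,\alpha}(r)\ge e^{\epsilon r}$ for all large $r$.
\end{theorem}

\textbf{In this section, a quantity is \emph{bounded} if it has a bound independent of $r$ and of the cycle under consideration. It is \emph{polynomial} if it is at most $Cr^m$ for such constants $C$ and $m$. Bounds may depend on $\alpha$, but the exponent $m$ may not.}

The following lemma replaces an arbitrary cycle by one made of orthants. It combines a deformation of Federer--Fleming type onto a randomly placed grid with approximation by a finite median subalgebra, in the manner of \cite{Bow}.

\begin{lemma}\label{lem:reduce}
Let $r$ be an integer which is large in terms of $\alpha$, and let $z$ be an $r$--avoidant $k$--cycle with $\|z\|\le\alpha r^k$. There are an integer $t\in[r/(4d),r/(2d)]$, a chain $c$ with $\partial c=z$, a cycle $x\in U_n(X_t;E)$, and a chain $D$ in $X$, such that
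\[
c-\Theta x=\partial D\quad\text{in } C(t),
\]
and $c$, $x$ and $D$ have polynomial mass.
\end{lemma}
\begin{proof}
The part of $z$ in each component of its support is a cycle of diameter at most $k\|z\|$. By Lemma \ref{lem:cone}, $z$ bounds a chain $c$ of mass at most $k\|z\|^2$. The retraction onto $X_r$ keeps $z$ $r$--avoidant, does not increase masses, and does not change the image of $c$ in $C(t)$ for $t<r$. We may therefore assume that $z$ and $c$ lie in $X_r$.

\medskip\noindent\emph{Step 1: a coarse grid.}
Let $\ell=\lfloor r/(20d)\rfloor$. For each $s\in S$, choose a residue modulo $\ell$, uniformly and independently. Keep the hyperplanes of type $s$ whose depth has this residue, and collapse all others. This gives a restriction quotient $\pi$ of $X_r$. A $k$--cube survives with probability $\ell^{-k}$. So we can fix a choice for which $\|\pi z\|\le\|z\|/\ell^k$, which is bounded.

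The preimage of a closed cube under $\pi$ is convex. A geodesic in this preimage crosses at most one retained hyperplane of each type. Its image in each rooted dual tree descends and then ascends, so it has length at most $4\ell$. The preimage thus has diameter at most $4d\ell\le r/5$.

\medskip\noindent\emph{Step 2: a model of bounded size.}
Choose one vertex of $X_r$ above each vertex of the support of $\pi z$, and let $M$ be the median subalgebra generated by these vertices and $1$. A finitely generated median algebra is finite, so $M$ has bounded size. It is the vertex set of a CAT(0) cube complex $Q$.

The hyperplanes of $X$ that separate points of $M$ fall into \emph{classes}, according to the partition of $M$ which they induce. The classes correspond to the hyperplanes of $Q$. The endpoints of an edge of $Q$ are separated by exactly the hyperplanes of its class. If two classes cross in $Q$, then every hyperplane of one crosses every hyperplane of the other. It follows that all edges of $Q$ in a given class, oriented away from $1$, represent the same element of $W$. Choose a reduced word for this element. Crossing classes have words whose letters are pairwise adjacent. Sending edges to the paths given by these words, and cubes to products of paths, defines a chain map $\iota$ from $Q$ to $X_r$ of polynomial norm.

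For a cube $q$ in the support of $\pi z$, the set $M\cap\pi^{-1}(q)$ spans a nonempty convex subcomplex $Q_q$ of $Q$. Using Lemma \ref{lem:cone} one dimension at a time, we obtain a chain map $\phi$ from the support of $\pi z$ to $Q$, of bounded norm, which sends vertices to vertices and $q$ into $Q_q$. Then $\iota\phi(q)$ lies in $\pi^{-1}(q)$.

In the same way, extend $\iota\phi$ to a chain map $\chi$ on the image under $\pi$ of the whole support of $z$, with $\chi(q)$ in $\pi^{-1}(q)$. Again one dimension at a time, construct a chain homotopy from $\chi\pi$ to the identity on the support of $z$, whose value on a cube $q$ lies in $\pi^{-1}(\pi q)$. By Lemma \ref{lem:cone}, both maps have polynomial norm. Each set $\pi^{-1}(\pi q)$ meets the support of $z$ and has diameter at most $r/5$. We conclude that
\[
z-\iota\phi\pi z=\partial b,
\]
where $b$ is $4r/5$--avoidant and has polynomial mass.

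Choose a chain $c'$ in $Q$ of bounded mass with $\partial c'=\phi\pi z$. The cycle $c-b-\iota c'$ lies in $X_r$, so it bounds a chain $D$ of polynomial mass. For $t\le r/(2d)$, the chain $b$ misses $X_t$, and so $c-\iota c'=\partial D$ in $C(t)$. In particular, $\iota c'$ is a cycle of $C(t)$.

\medskip\noindent\emph{Step 3: extension by orthants.}
Exclude an integer $t$ if, for some $s$, some class contains exactly one hyperplane of type $s$ and this hyperplane has depth $t+1$. Only boundedly many values are excluded, so for large $r$ we can choose $t\in[r/(4d),r/(2d)]$ that is not excluded. Let $\cH$ be a hyperplane of type $s$ and depth $t+1$ which belongs to a class. The reduced word of this class contains $s$ at least twice, so it contains a letter $s'$ not commuting with $s$. Assign to $\cH$ one such direction $\theta(\cH)=(s,s')$.

Let $q$ be a cube meeting $X_t$ which lies in one of the products of paths used to define $\iota$. Let $q_0=q\cap X_t$. The hyperplanes $\cH_1,\dots,\cH_j$ that cross $q$ but not $q_0$ have depth $t+1$. The hyperplanes of $q$ lie in pairwise crossing classes, so
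\[
e=\tau(q_0)\cup\{\theta(\cH_1),\dots,\theta(\cH_j)\}
\]
is a simplex of $L^+$. Put $\hat q=q_0\otimes e$. The ray from $q_0$ in direction $\theta(\cH_i)$ crosses $\cH_i$ at its first step and never returns to $X_t$. Hence $\Theta\hat q=\pm q$ in $C(t)$.

The terms of $\partial\hat q$ are the elements $\hat q'$ for the codimension one faces $q'$ of $q$ that meet $X_t$. So the elements $\hat q$ span a subcomplex of $U(X_t;E)$, which $\Theta$ maps isomorphically onto the span of the cubes $q$ in $C(t)$. Let $x$ be the preimage of $\iota c'$. It is a cycle, and its mass is at most $\|\iota c'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose some test cycle $\xi$ does not die. Given large $r$, let $N=\lceil r\rceil+d$. The cycle $\partial\xi_N$ is $r$--avoidant and has mass at most $\alpha r^k$, where $\alpha$ depends only on $\xi$. A $\rho r$--avoidant filling of it is $\rho N/2$--avoidant. Theorem \ref{thm:test}(2) gives the exponential lower bound.

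Now suppose that every test cycle dies. For each clique $\tau$, fix a finite generating set for the $n$--cycles of $E_\tau$, and take it to be a basis if $R=\Z$. Every $n$--cycle of $E_\tau$ is a combination of these generators with coefficients whose absolute values sum to at most a constant times its mass. We call the corresponding test cycles \emph{basic}.

Let $z$ be an $r$--avoidant $k$--cycle of mass at most $\alpha r^k$. We may assume that $r$ is a large integer. Take $t$, $c$, $x$ and $D$ from Lemma \ref{lem:reduce}. Regard $x$ as an element of $R[W]\otimes E$. By Lemma \ref{lem:basis},
\[
x=\sum_{u\in X_t}b_u\otimes y_u,\qquad y_u\in E_{\In(u)} .
\]
By \eqref{eq:count}, each vertex $w$ of $X_t$ has at most $(dt+1)^d$ vertices $u\le w$. So $\sum_u\|y_u\|$ is polynomial. Since $x$ is a cycle and the $b_u$ are independent, each $y_u$ is a cycle. We have $b_u=u'a_{\In(u)}$ for some $u'\le u$. By the equivariance of $\Theta$, it follows that $\Theta x$ is a sum of polynomially many terms $\pm u'\xi$, with $\xi$ basic and $|u'|\le dt$.

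By Theorem \ref{thm:test}(1), for each basic $\xi$ there is a chain $D_\xi$ in $X$, of polynomial mass, such that $\xi-\partial D_\xi$ misses $X_{2dt}$. All vertices of this last chain have length greater than $2dt$, so its translate by $u'$ misses $X_t$. Hence $\Theta x$ bounds a chain of polynomial mass in $C(t)$, and so does $c$. Let $D'$ be a chain in $X$ of polynomial mass with $c=\partial D'$ in $C(t)$.

The chain $c-\partial D'$ has boundary $z$ and polynomial mass. It misses $X_t$, so it is $r/(4d)$--avoidant. This is the required upper bound.
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose $\widetilde H_k(L-\sigma;R)=0$ for every clique $\sigma$, including the empty one. Then either $\Div^k(W)\preceq r^m$ for some $m$, or $\Div^k(W)\asymp e^r$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, we only need an exponential upper bound. Let $z$ be an $r$--avoidant cycle of mass at most $\alpha r^k$, and start with a filling $c$ of polynomial mass. Suppose $c$ is $j$--avoidant for an integer $j<r$, and let $w$ be a vertex of length $j$. The cubes of $c$ at $w$ define a $k$--cycle in $L-\In(w)$. This cycle bounds a chain in $L-\In(w)$ whose mass is larger by at most a constant factor. Subtracting the boundary of the corresponding sum of cubes at $w$ removes $w$ from the support of $c$, and adds only vertices of length greater than $j$. Doing this for all such $w$ makes $c$ $(j+1)$--avoidant and multiplies its mass by at most a constant depending on $\Gamma$. After at most $\lceil r\rceil$ steps, $c$ is $r$--avoidant.
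\end{proof}

\begin{remark}\label{rmk:example}
Both alternatives of Corollary \ref{cor:finite} occur for every $k$. The first holds for $D_\infty^{k+2}$, where $\Div^k\asymp r^{k+1}$ \cite{ABDDY}.

For the second, suppose that the largest number of non-adjacent pairs in a flat set is $n$. Then $Y^0$ is already reduced. A join of $n$ pairs $\{s_i,s_i'\}$ generates a convex $n$--flat $Z'$. Its fundamental chain is the test cycle given by the join of the pairs of directions $\{(s_i,s_i'),(s_i',s_i)\}$. As $Z'$ has no $(n+1)$--cubes, the conclusion of Lemma \ref{lem:compress} fails for $Y=Y^0$. So $\Div^k(W)\succeq e^r$. When $\Gamma$ is the join of a pentagon and $k$ non-adjacent pairs, $L$ is a $(k+1)$--sphere, and we get $\Div^k(W)\asymp e^r$.
\end{remark}

\end{document}
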